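# Exact and Time-Optimal Gaussian-Controlled Rotations: The Speed Limit of Non-Abelian Quantum Signal Processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian-controlled rotation (GCR) turns a qubit by an angle set by the center of an oscillator wave packet, regardless of fluctuations about that center. The two-gate sequence of Singh, Royer and Girvin does this with failure probability $O(\chi^6)$ and hybrid infidelity $O(\chi^4)$, where $\chi$ is the relative width of the packet. Here we determine, up to absolute constants, the shortest duration of the $\pi/2$ rotation at every attainable error. For packets of width $\Delta\le1$ at $\pm\alpha$ and error $\epsilon=e^{-L}$, it is $\Theta[(1+\Delta^2n_\epsilon)/\alpha]$, where $n_\epsilon=1+L/\ln(e+\alpha^2/\Delta^2L)$. Every single-quadrature (Abelian) protocol needs duration $\Omega(n_\epsilon/\alpha)$, so the non-Abelian advantage is unbounded for squeezed packets. The optimum is reached by finite sequences of arbitrary order together with an exactly solvable two-quadrature pulse. That pulse attains the Helstrom bound, which no Abelian protocol can. It also prepares two-legged cat states with zero error and, for $\alpha\ge2$, in less time than the approximate GCR protocol.

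## I. Introduction

Coupling a qubit to the position of an oscillator rotates the qubit by an angle that inherits the oscillator's quantum fluctuations. Composite pulses such as BB1 [2] suppress this error by treating position as an unknown classical number. Singh, Royer and Girvin [1] showed that one momentum-controlled rotation, applied first, gives the same order of suppression in at most $2/9$ of the time. They call this sequence GCR and present it as a basic instance of non-Abelian quantum signal processing (QSP). Its GKP-readout form had been found numerically in Ref. [3].

GCR has a fixed order of accuracy, and its advantage is established against one Abelian sequence. The attempt in Ref. [1] to concatenate it with BB1 fails unless it is heralded. This leaves two questions. How small can the error be made in a given time? Do non-commuting controls beat *all* Abelian protocols? We answer both.

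Our work draws on three lines of research. The first is Abelian QSP, which supplies maximally flat responses [4] and decision protocols for oscillator displacements [5,6]. Duration lower bounds are known for phase gates built from one quadrature [7,8]. Our bounds allow arbitrary non-commuting couplings.

The second is discrimination of coherent states. Dolinar's receiver reaches the Helstrom bound [9] using measurement and feedback [10]. Da Silva, Guha and Dutton approach it by compressing many weak slices of the light into a qubit register [11], and Jaynes–Cummings coupling comes close for weak fields [12]. Our exact pulse shares the idea of Ref. [11], that a qubit can hold the part of the signal already removed from the mode. It does so exactly, in finite time, with a linear coupling.

The third is the anisotropic Rabi model, which at special couplings has stationary states built from coherent states and spinors [13,14]. We use a time-dependent analogue.

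### A. Outline and reader's guide

Section II defines the controls and figures of merit. Section III gives three pulses and then the main result, the optimal duration (Result 4). Section IV treats cat states, and Sec. V lists what remains open. Longer proofs are in the appendices. All results are analytical and concern noiseless dynamics.

## II. Control model for hybrid systems

*States.* We use $[\hat x,\hat p]=i/2$ and $\sigma_z|g\rangle=|g\rangle$. The packet $|\alpha_\Delta\rangle$ has wave function proportional to $e^{-(x-\alpha)^2/\Delta^2}$, with $0<\Delta\le1$. Define

$$X=\hat x/\Delta,\qquad P=\Delta\hat p,\qquad b=X+iP,\qquad A=\alpha/\Delta .$$

Then $|\pm\alpha_\Delta\rangle$ are the coherent states $|\pm A\rangle$ of $b$. We write $|q_\phi\rangle=e^{-i\phi\sigma_x/2}|g\rangle$. The symbols $c,C$ denote positive absolute constants that may change between lines.

*Controls.* A protocol is the propagator $U$ of

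$$H(t)=h(t)+2\hat x\,u(t)+2\hat p\,v(t),\tag{1}$$

where $h,u,v$ are bounded, piecewise continuous Hermitian qubit operators. Its duration is

$$T=\int\|u+iv\|\,dt.\tag{2}$$

Qubit rotations are free. For a sequence of conditional displacements by $\pm\beta_j$, Eq. (2) gives $\sum_j|\beta_j|$, the cost used in Ref. [1] up to normalization. A protocol is *Abelian* if it couples to one fixed quadrature only.

*Problem statement.* The target is

$$|\pm\alpha_\Delta\rangle|g\rangle\ \longmapsto\ |\pm\alpha_\Delta\rangle|q_{\pm\theta}\rangle .$$

The failure probability $P_e$ is the probability of finding the qubit orthogonal to its target. The hybrid fidelity $F_{\rm H}$ is the squared overlap with the whole target state. We take the worse sign in each, so $P_e\le1-F_{\rm H}$.

For $\theta=\pi/2$ the qubit targets are orthogonal, and the Helstrom bound [9] gives

$$P_e\ge\epsilon_{\rm H}=\tfrac12\Big(1-\sqrt{1-e^{-4A^2}}\Big)\ge\tfrac14e^{-4A^2}.\tag{3}$$

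With $\chi=\theta/2A$, the sequence of Ref. [1] is $\mathrm{GCR}(\theta)=e^{-i\chi X\sigma_x}e^{-i\chi P\sigma_y}$.

## III. Optimal composite pulses in phase space

Table I compares the pulses below with earlier ones.

| Pulse | Conditional displacements | $T/T_0$ | $P_e$ | $1-F_{\rm H}$ |
|---|---|---|---|---|
| Bare | 1 | $1$ | $O(\chi^2)$ | $O(\chi^2)$ |
| BB1 [1,2] | 4 | $9$ | $O(\chi^6)$ | $O(\chi^6)$ |
| GCR [1] | 2 | $1+\Delta^2$ | $O(\chi^6)$ | $O(\chi^4)$ |
| Result 1 | continuous | $\lesssim1+\frac2\pi\Delta^2\ln\frac1\epsilon$ | $\epsilon$ | $\epsilon$ |
| Result 2 | $O(n)$ | $9+O(n\Delta^2)$ | $\le(Cn\chi^2)^n$ | $\le(Cn\chi^2)^n$ |
| Result 3 | 3 | $\approx1+3.65\Delta^2$ | $O(\chi^{10})$ | $O(\chi^4)$ |

**Table I.** Performance at $\theta=\pi/2$, with $T_0=\pi/8\alpha$. The duration shown for Result 1 applies when $\ln(1/\epsilon)\ll A^2$. The pulse itself reaches every $\epsilon\ge\epsilon_{\rm H}$.

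### A. An exact Gaussian-controlled rotation

GCR weights the two quadratures equally. That is the right choice only while the qubit is in $|g\rangle$. Letting the weight follow the qubit removes the fluctuation error completely.

**(Result 1) Exact pulse.** Let $s(t),\phi(t)$ solve

$$\dot s=-\sin\phi,\qquad\dot\phi=4s\cos\phi,\qquad s(0)=A,\quad\phi(0)=0,\tag{4}$$

and apply

$$H(t)=2\big[\cos\phi(t)\,X\sigma_x+P\sigma_y\big].\tag{5}$$

Then, for both signs and with no extra phase,

$$|\pm A\rangle|g\rangle\longmapsto|\pm s\rangle|q_{\pm\phi}\rangle,\qquad\cos\phi=e^{-2(A^2-s^2)}.\tag{6}$$

The pulse reaches $s=0$ in finite time.

*Derivation.* For real $s$, let $|s'\rangle=(b^\dagger-s)|s\rangle=\partial_s|s\rangle$. Then

$$X|s\rangle=s|s\rangle+\tfrac12|s'\rangle,\qquad P|s\rangle=\tfrac i2|s'\rangle .$$

Direct multiplication gives

$$(\cos\phi\,\sigma_x+i\sigma_y)|q_{\pm\phi}\rangle=\mp i\sin\phi\,|q_{\pm\phi}\rangle.\tag{7}$$

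Thus the two qubit states are both eigenvectors of one non-normal matrix. For $\Psi=|s\rangle|q_\phi\rangle$ we obtain

$$H\Psi=2s\cos\phi\,\sigma_x\Psi-i\sin\phi\,|s'\rangle|q_\phi\rangle,$$
$$i\dot\Psi=\tfrac12\dot\phi\,\sigma_x\Psi+i\dot s\,|s'\rangle|q_\phi\rangle .$$

These agree by Eq. (4). The pair $(-s,-\phi)$ solves the same differential equations and gives the same $H$, which proves the other branch.

Equation (4) conserves $e^{-2s^2}\cos\phi$, which gives the second part of Eq. (6). While $s>0$, the angle $\phi$ increases and stays below $\pi/2$. After any positive time $\dot s$ is therefore bounded away from zero, and $s$ reaches $0$. ∎

GCR is a single Trotter step of Eq. (5) with $\cos\phi$ frozen at $1$. For $\Delta=1$, Eq. (5) is a red-sideband drive of strength $1+\cos\phi$ plus a blue-sideband drive of strength $\cos\phi-1$.

**Protocol:** For a target angle with $\cos\theta\ge e^{-2A^2}$, stop at $\phi=\theta$. Then $P_e=0$ exactly, and the packets have only moved inward by a known amount.

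For $\theta=\pi/2$, stop at any $s\in[0,A)$ and apply the echo $e^{2i(A-s)P\sigma_y}$. It returns the component with the correct qubit state exactly to $\pm A$. Hence

$$P_e=1-F_{\rm H}=\frac{1-\sin\phi}2=\frac12\Big(1-\sqrt{1-e^{-4(A^2-s^2)}}\Big).\tag{8}$$

At $s=0$, both errors equal the Helstrom bound.

Writing the error as $e^{-L}$, App. A shows that the total duration satisfies

$$T\le\frac{\pi+2\Delta^2L}{8\alpha\sqrt{1-L/4A^2}}\qquad(L<4A^2),\tag{9}$$

$$T\le2\alpha+\frac{\pi(1+\Delta^2)}{4\alpha}\qquad(s=0).\tag{10}$$

It also shows that finite sequences of the same duration approximate the pulse arbitrarily well.

### B. Finite sequences of arbitrary order

The exact pulse handles two packets. The next construction handles a whole comb, uses few gates, and is asymptotically faster at intermediate errors.

**(Result 2) Order-$n$ GCR.** For $0<\theta\le\pi$ and every $n\ge1$ there is a sequence

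$$U_n=e^{-i\theta\hat x\sigma_x/2\alpha}\;V_2(\hat p)\;e^{-2\pi i\hat x\sigma_x/\alpha}\;V_1(\hat p)\tag{11}$$

such that, for every integer $m$,

$$\big\|U_n|(m\alpha)_\Delta\rangle|g\rangle-|(m\alpha)_\Delta\rangle|q_{m\theta}\rangle\big\|^2\le(Cn/A^2)^n.\tag{12}$$

Each $V_j$ consists of qubit rotations and at most $Cn$ momentum-controlled rotations, each of duration at most $C\Delta^2/\alpha$.

The two position-controlled gates together last exactly as long as BB1, whatever the order $n$. The last gate performs the rotation, and $V_2$ is its pre-correction. The first two factors reshape each packet in advance to cancel the back-action that limits GCR to $1-F_{\rm H}=O(\chi^4)$.

Equation (12) includes phases, so it extends to superpositions of packets by the triangle inequality. No heralding is needed. The proof is in App. B.

### C. A three-gate sequence

One extra gate already improves the order of GCR. Define

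$$G(\xi)=\exp\big[\chi P\,(\xi|e\rangle\langle g|-\bar\xi|g\rangle\langle e|)\big],$$

a conditional displacement with $G(1)=e^{-i\chi P\sigma_y}$.

**(Result 3)** The sequence

$$e^{-i\chi X\sigma_x}\;G\big(2-i+(1+i)\chi^2\big)\;G(-1+i)\tag{13}$$

has $P_e=O(\chi^{10})$ and $1-F_{\rm H}=O(\chi^4)$.

Its duration is $\frac\theta{4\alpha}[1+(\sqrt2+\sqrt5+O(\chi^2))\Delta^2]$. At $\theta=\pi/2$ and $\Delta=1$ this is about half that of BB1. The proof is in App. C.

### D. Error bounds and the optimal duration

Fix $\theta=\pi/2$. For an error $\epsilon=e^{-L}$, define

$$n_\epsilon=1+\frac L{\ln(e+A^2/L)} .$$

Let $T^*(\epsilon)$ be the infimum of the durations of protocols with $1-F_{\rm H}\le\epsilon$. Let $T^*_{\rm Ab}(\epsilon)$ be the same infimum over Abelian protocols.

**(Result 4) Optimal duration.** Let $0<\Delta\le1$, $A\ge1$ and $\epsilon_{\rm H}\le\epsilon\le1/4$.

(a) The optimal duration satisfies

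$$c\,\frac{1+\Delta^2n_\epsilon}{\alpha}\le T^*(\epsilon)\le C\,\frac{1+\Delta^2n_\epsilon}{\alpha}.\tag{14}$$

(b) Abelian protocols satisfy $T^*_{\rm Ab}(\epsilon)\ge c\,n_\epsilon/\alpha$. The matching bound $T^*_{\rm Ab}(\epsilon)\le Cn_\epsilon/\alpha$ holds for $L\le cA^2$. No Abelian protocol of any duration reaches $\epsilon<\frac12\mathrm{erfc}(\sqrt2A)$.

(c) If $\epsilon\to0$, $\Delta^2L\to0$ and $L/A^2\to0$, then $T^*(\epsilon)=(1+o(1))\,\pi/8\alpha$.

All lower bounds remain valid if only $P_e\le\epsilon$ is required, and if the qubit is replaced by any finite register. The proof is in App. D.

**Discussion:** For $L\le cA^2$, parts (a) and (b) fix the size of the non-Abelian advantage:

$$T^*_{\rm Ab}/T^*=\Theta\big(\min\{n_\epsilon,\Delta^{-2}\}\big).$$

It is bounded for unsqueezed packets and grows without bound with squeezing. At the smallest errors a second advantage appears, even for $\Delta=1$. Abelian protocols stop at the homodyne error $e^{-2A^2+o(A^2)}$, while Eq. (8) reaches $e^{-4A^2+o(A^2)}$. In the regime of part (c), the corrected rotation asymptotically takes no longer than the bare one.

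## IV. Exact bosonic state preparation

Let $|C_\pm\rangle\propto|\alpha\rangle\pm|-\alpha\rangle$ be the normalized cat states, with $\Delta=1$. Reference [1] prepares them approximately by one displacement followed by GCR, in time $\alpha+\pi/4\alpha$. At fixed error, a runtime $\Theta(\alpha)$ is known to be optimal for cat states [15]. We obtain zero error and the sharp leading constant.

**Protocol:** Run Eq. (5) backwards, with its sign reversed, from $s=0$ to $s=\alpha$.

**(Result 5) Exact cat states.** This pulse maps

$$|0\rangle\big(c_0|g\rangle+c_1|e\rangle\big)\longmapsto\big(c_0|C_+\rangle+ic_1|C_-\rangle\big)|g\rangle\tag{15}$$

exactly. For $\alpha\ge2$ its duration is

$$T_{\rm cat}=\int_0^\alpha\sqrt{\coth(\alpha^2-s^2)}\,ds\le\alpha+\frac{0.68}\alpha<\alpha+\frac\pi{4\alpha}.\tag{16}$$

Every protocol that prepares $|C_\pm\rangle$ exactly from vacuum has $T\ge\alpha$.

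*Derivation.* By Eq. (6), the reversed pulse sends $|0\rangle|q_{\pm\phi_0}\rangle$ to $|\pm\alpha\rangle|g\rangle$, where $\cos\phi_0=e^{-2\alpha^2}$. The sum and difference of $|q_{\pm\phi_0}\rangle$ are $2\cos(\phi_0/2)|g\rangle$ and $-2i\sin(\phi_0/2)|e\rangle$. This gives Eq. (15). Equation (16) is proved in App. A.

For the lower bound, Eq. (D1) gives $\|b^2U|0,g\rangle\|\le T^2$. Since $b^2|C_\pm\rangle=\alpha^2|C_\pm\rangle$, we need $T\ge\alpha$. ∎

**Discussion:** Equation (15) and its inverse transfer a cat qubit exactly to and from the ancilla. Placing a qubit rotation between the two transfers implements any single-qubit gate on the span of $|C_\pm\rangle$ without error.

## V. Further directions

The constants in Results 2 and 4 are large and have not been optimized. We do not claim that Results 2 and 3 outperform GCR at small amplitudes such as $\alpha=2$, where prefactors matter. The sharp constant in Eq. (14) outside the regime of part (c) is open, as is the minimum gate count.

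Zero error in Results 1 and 5 requires the continuous drive. With decoherence, the best stopping point $s$ will depend on the device. Finally, we have solved one control problem and have not characterized all polynomials reachable by non-Abelian QSP.

## VI. Conclusion

The fixed-order errors of GCR can be removed entirely, down to the limit set by the overlap of the two packets. Equation (14) gives the time this requires, and no protocol with linear couplings improves on it by more than a constant factor. Non-commuting controls give an unbounded speedup for squeezed packets and double the best achievable error exponent.

## Appendix A: Duration of the exact pulse

For Eq. (5), $\|u+iv\|=\Delta^{-1}\cos\phi+\Delta$. The echo adds $\Delta(A-s)$ to the duration.

*Stopping at $s>0$.* Along the pulse $s(t)\ge s$, so $dt\le d\phi/(4s\cos\phi)$. Therefore

$$T\le\frac\phi{4\Delta s}+\frac\Delta{8s}\ln\frac{1+\sin\phi}{1-\sin\phi}+\Delta(A-s).$$

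By Eq. (8), the logarithm equals $\ln[(1-\epsilon)/\epsilon]\le L$, and

$$A^2-s^2=-\tfrac14\ln[4\epsilon(1-\epsilon)]\le L/4 .$$

Hence $A-s\le L/8s$ and $s\ge A\sqrt{1-L/4A^2}$. Together with $\phi\le\pi/2$, this gives Eq. (9).

*Stopping at $s=0$.* Using $dt=-ds/\sin\phi$, the duration before the echo is

$$\int_0^A\big(\Delta^{-1}\cot\phi+\Delta\csc\phi\big)\,ds.\tag{A1}$$

Since $A^2-s^2\ge A(A-s)$,

$$\int_0^A\cot\phi\,ds\le\int_0^\infty\frac{dy}{\sqrt{e^{4Ay}-1}}=\frac\pi{4A}.$$

The inequality $\csc\phi\le1+\cot\phi$ now gives Eq. (10).

*Cat states.* For $\Delta=1$, the integrand of Eq. (A1) is $\cot(\phi/2)=\sqrt{\coth y}$, with $y=\alpha^2-s^2$. Put $\Gamma(y)=\sqrt{\coth y}-1$, which satisfies $\Gamma\le1/(e^{2y}-1)$. Then

$$\int_0^\infty\Gamma\,dy=\frac12\int_0^{\pi/2}(1+\sec\phi-\tan\phi)\,d\phi=\frac\pi4+\frac{\ln2}2,\qquad\int_0^\infty y\,\Gamma\,dy\le\frac{\pi^2}{24}.$$

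For $y\le\alpha^2/2$, use $|ds/dy|\le(1+y/\alpha^2)/2\alpha$. On the remaining range $s\le\alpha/\sqrt2$, use $\Gamma\le1/(e^{\alpha^2}-1)$. This yields

$$\alpha(T_{\rm cat}-\alpha)\le\frac\pi8+\frac{\ln2}4+\frac{\pi^2}{48\alpha^2}+\frac{\alpha^2}{\sqrt2\,(e^{\alpha^2}-1)}.$$

The right side decreases with $\alpha$ and is below $0.68$ at $\alpha=2$.

*Discretization.* Divide the pulse into $N$ intervals of length $\tau$. Replace interval $j$ by $e^{-2i\tau_jX\sigma_x}e^{-2i\tau P\sigma_y}$, where $\tau_j$ is the integral of $\cos\phi$ over that interval. The total duration is unchanged.

The exact solution $\Psi(t)$ is smooth, and $\|X^2\Psi\|$, $\|XP\Psi\|$ and $\|P^2\Psi\|$ are bounded along it. By Taylor's theorem, the exact step and its replacement both send $\Psi$ to $(1-i\tau H)\Psi+O(\tau^2)$. By unitarity, the total state error is $O(1/N)$ at fixed $A$.

## Appendix B: Construction of the order-$n$ sequence

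### 1. Synthesis of a momentum-dependent rotation

We use generalized QSP [16] in the following form. Let $F$ be a Laurent polynomial of degree $d$ in $e^{i\varphi}$ with $|F|\le1$ for real $\varphi$. Then some product $V$ of $2d$ factors $e^{i\varphi\sigma_z/2}$ and fixed qubit unitaries lies in $SU(2)$ and has upper-left entry $F$. (Apply the polynomial statement of Ref. [16] to $e^{id\varphi}F$.) For real $\vartheta$,

$$\|V-e^{-i\vartheta\sigma_z}\|^2=2-2\,\mathrm{Re}(e^{i\vartheta}F)\le2|F-e^{-i\vartheta}|.\tag{B1}$$

**Lemma.** Let $\vartheta(P)$ be real on the real line. Suppose that on $[-R,R]$ it agrees with a function that is analytic and bounded by $B$ on the disc $|P|\le R$. Then there is a product $V(P)$ of qubit rotations and at most $C_Bn$ factors $e^{iP\sigma_z/2R}$ with

$$\|V(P)-e^{-i\vartheta(P)\sigma_z}\|\le(C_B|P|/R)^n\quad\text{for all real }P.\tag{B2}$$

Here $C_B$ depends only on $B$.

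*Proof.* Put $y=\sin(P/R)$ and $\gamma(y)=e^{-i\vartheta(R\arcsin y)}$. This function is analytic and bounded by $e^B$ on $|y|\le1/2$. Let $\gamma_n$ be its Taylor polynomial through degree $2n-1$. Cauchy's estimates give

$$|\gamma_n-\gamma|\le2e^B|2y|^{2n}\quad(|y|\le\tfrac14),\qquad|\gamma_n|\le2e^B|4y|^{2n}\quad(|y|\ge\tfrac14).$$

So for an integer $K\ge32e^B$ we have $|\gamma_n|\le1+(Ky^2)^n$ on $[-1,1]$.

Let $w$ be the probability of fewer than $n$ successes in $\ell=2n(K+1)$ independent trials, each succeeding with probability $y^2$. For $j<n$, the probability of $j+n$ successes is at least that of $j$ successes times

$$y^{2n}\prod_{i=1}^n\frac{\ell-j-i+1}{j+i}\ge(Ky^2)^n .$$

Summing over $j$ gives $w\,[1+(Ky^2)^n]\le1$. A union bound gives

$$1-w\le\binom\ell n y^{2n}\le[2e(K+1)y^2]^n .$$

Thus $F=\gamma_nw$ is a Laurent polynomial in $e^{iP/R}$ of degree at most $2n+2\ell$, and $|F|\le1$ for real $P$. For $|P|\le R/4$, the estimates above give $|F-e^{-i\vartheta}|\le(C_B|P|/R)^{2n}$. For larger $|P|$ this bound is trivial once $C_B$ is large enough. Equation (B1) completes the proof. ∎

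### 2. The ideal rotations

Set $\kappa=2\pi/A$ and $R=1/(60\kappa)$. If $n>R^2$, then Eq. (12) is trivial for large $C$, with $V_j=1$. So assume $1\le n\le R^2$.

Translating $X$ by $mA$ leaves $V_1$ and $V_2$ unchanged. It multiplies the first position gate by $e^{-2\pi im\sigma_x}=1$, and the last by $e^{-im\theta\sigma_x/2}$. It therefore suffices to treat $m=0$.

Work in the momentum representation and the $\sigma_x$ eigenbasis. The input and the target are both $\sqrt{\rho/2}\,(1,1)$, with $\rho(P)=\sqrt{2/\pi}\,e^{-2P^2}$. A gate $e^{-ikX\sigma_x}$ acts as

$$\big(\psi_1(P),\psi_2(P)\big)\mapsto\big(\psi_1(P+k/2),\psi_2(P-k/2)\big).$$

The state needed just before the last gate is therefore

$$\Phi=\tfrac1{\sqrt2}\Big(\sqrt{\rho(P-\chi/2)},\ \sqrt{\rho(P+\chi/2)}\Big).$$

Its density is $\rho_2=\cosh(\chi\partial/2)\rho$, where $\partial=d/dP$.

Suppose the first rotation produces $(\sqrt{f\rho},\sqrt{(1-f)\rho})$. After the first position gate the density is

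$$\rho_1=\cosh(\kappa\partial/2)\rho+2\sinh(\kappa\partial/2)\big[(f-\tfrac12)\rho\big].\tag{B3}$$

To bring this close to $\rho_2$, put $r=\chi/\kappa\le1/4$ and

$$\mu(z)=\frac{\cosh(rz/2)-\cosh(z/2)}{2\sinh(z/2)}.$$

This function is analytic for $|z|<2\pi$ and vanishes at $0$. On $|z|=1$ its numerator is at most $0.26$ in modulus and its denominator at least $0.95$. So its Taylor coefficients are bounded by $1$.

Let $\mu_n$ be its Taylor polynomial through degree $2n-1$, and define the real polynomial

$$\eta(P)=\rho(P)^{-1}\,\mu_n(\kappa\partial)\rho(P).$$

Choose $f=\frac12+\eta$ on $[-2R,2R]$, and $f=\frac12$ elsewhere.

To estimate $\eta$, let $Y,Y'$ be independent random variables with density $\rho$, and put $Z=Y'+iY$. Then $\mathbb E|Z|^{2j}=j!/2^j$, and $(\mathbb E|Y|^j)^{1/j}\le\sqrt j/2$. If $\Lambda$ is a finite sum of polynomials times exponentials, then

$$\Lambda(\partial)\rho(P)=\rho(P)\,\mathbb E\,\Lambda\big(-4(P+iY)\big).\tag{B4}$$

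For $\Lambda(z)=e^{tz}$, both sides equal $\rho(P)e^{-4tP-2t^2}$. Differentiating in $t$ gives the general case.

For complex $|P|\le2R$, Eq. (B4) and $\sqrt n\le R$ give

$$|\eta(P)|\le\sum_{j\ge1}(12\kappa R)^j=\tfrac14 .$$

In particular $1/4\le f\le3/4$ on the real line.

The ideal rotations are real $2\times2$ rotation matrices through the angles

$$\vartheta_1=\arctan\sqrt{\frac{1-f}f}-\frac\pi4,$$

$$\vartheta_2=\arctan e^{-2\chi P}-\arctan\Bigg[e^{2\kappa P}\sqrt{\frac{1-f(P-\kappa/2)}{f(P+\kappa/2)}}\Bigg].$$

The first produces the assumed splitting. The second turns the spinor parallel to $\Phi$ at every $P$.

Continue both angles to the disc $|P|\le R$ using $f=\frac12+\eta$. There $|\eta(P\pm\kappa/2)|\le1/4$ and $|2\kappa P|\le1/30$. Every argument of $\arctan$ thus lies in a fixed compact subset of the open right half-plane. The lemma applies with an absolute $B$, after a fixed change of qubit basis, and it supplies $V_1$ and $V_2$. Each of their gates has duration $\Delta/4R=30\pi\Delta^2/\alpha$.

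### 3. Error analysis

With the ideal rotations, the state before the last gate is $\sqrt{\rho_1/\rho_2}\,\Phi$. Its squared distance from $\Phi$ is

$$\int(\sqrt{\rho_1}-\sqrt{\rho_2})^2\,dP\le\|\rho_1-\rho_2\|_1 .$$

By Eq. (B3),

$$\rho_1-\rho_2=\delta(\kappa\partial)\rho-2\sinh(\kappa\partial/2)\big[\mathbf 1_{|P|>2R}\,\eta\rho\big],\tag{B5}$$

where

$$\delta(z)=2\sinh(z/2)\mu_n(z)+\cosh(z/2)-\cosh(rz/2).$$

For $|z|\le1/2$ we have $\delta=2\sinh(z/2)(\mu_n-\mu)$ and $|\mu_n-\mu|\le2|z|^{2n}$. For $|z|\ge1/2$ we have $|\mu_n|\le|2z|^{2n}$. In both cases $|\delta(z)|\le3|2z|^{2n}e^{|z|/2}$. Equation (B4) and the Cauchy–Schwarz inequality then give

$$\|\delta(\kappa\partial)\rho\|_1\le3\,\mathbb E\big[(8\kappa|Z|)^{2n}e^{2\kappa|Z|}\big]\le(C\kappa^2n)^n .$$

For the second term of Eq. (B5), Eq. (B4) gives

$$\|\eta\|_{L^2(\rho)}\le\sum_{j\ge1}(4\kappa\sqrt n)^j\le1 .$$

By Cauchy–Schwarz and Markov's inequality, that term has $L^1$ norm at most $2\Pr(|Y|>2R)^{1/2}\le2(n/R^2)^n$.

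It remains to replace the ideal rotations by $V_1$ and $V_2$. Their ideal inputs have densities $\rho$ and $\rho_1\le\rho(P+\kappa/2)+\rho(P-\kappa/2)$. Both densities have $2n$-th moments at most $(Cn)^n$. By Eq. (B2), each replacement contributes squared error at most $(Cn/R^2)^n$. The triangle inequality now proves Eq. (12). ∎

## Appendix C: The three-gate sequence

By translation it suffices to consider a packet at the origin, $\psi\propto e^{-X^2}$. Expanding the two momentum gates gives

$$G(\xi_2)G(\xi_1)|g\rangle=\big[1-g_2\chi^2P^2+\cdots\big]|g\rangle+\big[(\xi_1+\xi_2)\chi P-e_3\chi^3P^3+\cdots\big]|e\rangle,$$

where

$$g_2=\tfrac12(|\xi_1|^2+|\xi_2|^2)+\xi_1\bar\xi_2,$$
$$e_3=\xi_1\big(\tfrac16|\xi_1|^2+\tfrac12|\xi_2|^2\big)+\xi_2\big(\tfrac16|\xi_2|^2+\tfrac12|\xi_1|^2\big).$$

On the packet,

$$P\psi=iX\psi,\qquad P^2\psi=(\tfrac12-X^2)\psi,\qquad P^3\psi=i(\tfrac32X-X^3)\psi .$$

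After the position gate, the $|e\rangle$ component is odd in $\chi$. If $\xi_1+\xi_2=1+O(\chi^2)$, it equals

$$i\Big\{\chi(\xi_1+\xi_2-1)X+\chi^3\Big[\big(e_3-g_2-\tfrac13\big)X^3+\tfrac12(g_2-3e_3)X\Big]\Big\}\psi+O(\chi^5).$$

The remainder is bounded in norm because all Gaussian moments are finite.

For $\xi_1=-1+i$ and $\xi_2=2-i$ we find $g_2=\frac12+i$ and $e_3=\frac56+i$. The square bracket is then $-(1+i)X$. Adding $(1+i)\chi^2$ to $\xi_2$ cancels it and changes the other terms only at order $\chi^5$. Hence $P_e=O(\chi^{10})$. The $|g\rangle$ component is $\psi+O(\chi^2)$, so $1-F_{\rm H}=O(\chi^4)$. ∎

## Appendix D: Proof of the optimal duration

### 1. A commutator bound

Write Eq. (1) as $H=h+b^\dagger M+bM^\dagger$, with $M=\Delta u+iv/\Delta$. Since

$$M=\tfrac12(\Delta+\Delta^{-1})(u+iv)+\tfrac12(\Delta-\Delta^{-1})(u+iv)^\dagger,$$

the quantity $S=\int\|M\|\,dt$ satisfies $S\le T/\Delta$.

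Because $[b,H]=M$, Duhamel's formula gives

$$[b,U]=-i\int U(t_f,t)\,M(t)\,U(t,0)\,dt .$$

The operator $b$ commutes with $M$. Iterating, the $k$-fold commutator $\mathrm{ad}_b^kU$ is $(-i)^kk!$ times a time-ordered integral with $k$ insertions of $M$ between unitaries. Hence

$$\|\mathrm{ad}_b^kU\|\le S^k.\tag{D1}$$

The same bound holds for $U^\dagger$, which is the reversed protocol. This is an operator analogue of Bernstein's inequality for band-limited functions.

### 2. Lower bounds

Assume $P_e\le\epsilon$.

*Cost of the rotation.* Conjugating the protocol by a position displacement $y$ replaces $H$ by $H+2yu$. Let $\Psi_y$ be the resulting output on $|0_\Delta\rangle|g\rangle$. Then $\|\partial_y\Psi_y\|\le2\int\|u\|\,dt\le2T$, so the angle between $\Psi_\alpha$ and $\Psi_{-\alpha}$ is at most $4\alpha T$. These two states lie within angle $\arcsin\sqrt\epsilon$ of orthogonal subspaces. Therefore

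$$T\ge\frac{\pi-4\arcsin\sqrt\epsilon}{8\alpha}\ge\frac\pi{24\alpha}.\tag{D2}$$

*Cost of accuracy.* Let $\Pi$ project the qubit on $|q_{-\pi/2}\rangle$, and set $Q=\langle g|U^\dagger\Pi U|g\rangle$. Then $0\le Q\le1$, and

$$\|Q|A\rangle\|^2\le\epsilon,\qquad\|(1-Q)|-A\rangle\|^2\le\epsilon .$$

Equation (D1) and the Leibniz rule give $\|\mathrm{ad}_b^kQ\|\le(2S)^k$.

The numbers $\langle-A|Q|A\rangle$ and $\langle-A|(1-Q)|A\rangle$ sum to $e^{-2A^2}$. So one of them has modulus at least $e^{-2A^2}/2$. The two cases are exchanged by $Q\to1-Q$ and $A\to-A$, so assume it is the first.

Let $\varphi_k$ be the Fock amplitudes of $Q|A\rangle$ after displacing it by $-A$. They satisfy $\sum_k|\varphi_k|^2\le\epsilon$ and

$$\sqrt{k!}\,|\varphi_k|=|\langle A|(b-A)^kQ|A\rangle|=|\langle A|\mathrm{ad}_b^kQ|A\rangle|\le(2S)^k .$$

Moreover,

$$\langle-A|Q|A\rangle=e^{-2A^2}\sum_k\varphi_k\frac{(-2A)^k}{\sqrt{k!}} .$$

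Split this sum at any integer $J$ and apply Cauchy–Schwarz to the first part. We obtain

$$\frac12\le\Bigg[\epsilon\sum_{k<J}\frac{(4A^2)^k}{k!}\Bigg]^{1/2}+\sum_{k\ge J}\frac{(4AS)^k}{k!}.\tag{D3}$$

Take $J=\max\{3,\lceil8eAS\rceil\}$. Since $k!\ge(k/e)^k$, the last sum is at most $2^{1-J}\le1/4$. We claim that $J\ge(n_\epsilon-1)/9$.

Equation (3) and $A\ge1$ give $L\le6A^2$, so the claim holds if $J>4A^2$. Otherwise the first sum in Eq. (D3) is at most $(4eA^2/J)^J$, and

$$L\le\ln16+J\ln(4eA^2/J)\le J\ln(12eA^2/J).$$

With $z=L/J$, this reads $z\le\ln(12eA^2/L)+\ln z$. Using $\ln z\le z/2$ gives $z\le9\ln(e+A^2/L)$, which is the claim. Consequently

$$n_\epsilon\le28+72e\,AS.\tag{D4}$$

Since $AS\le\alpha T/\Delta^2$, Eqs. (D2) and (D4) prove the lower bound in part (a).

*Abelian protocols.* Suppose the protocol couples only to $\hat x\cos\lambda+\hat p\sin\lambda$. Its outcome probabilities depend only on the distribution of this quadrature. That distribution is Gaussian, with mean $\pm\alpha\cos\lambda$ and standard deviation $\omega/2$, where

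$$\omega^2=\Delta^2\cos^2\lambda+\Delta^{-2}\sin^2\lambda .$$

The same probabilities arise from coupling to $\omega X$ in the states $|\pm A'\rangle$, with $A'=\alpha|\cos\lambda|/\omega\le A$. This equivalent protocol has $S'=\omega T$, so $A'S'\le\alpha T$.

The right side of Eq. (D3) increases with $A$ and with the product $AS$. So Eq. (D4) holds with $\alpha T$ in place of $AS$. With Eq. (D2), this gives $T\ge cn_\epsilon/\alpha$.

Finally, no test distinguishes the two Gaussian distributions with error below $\frac12\mathrm{erfc}(\sqrt2A')\ge\frac12\mathrm{erfc}(\sqrt2A)$.

None of these arguments uses the dimension of the ancilla.

### 3. Upper bounds

Let $C$ be the constant in Eq. (12), and set $c_1=\min\{e^{-2},1/4C^2\}$.

If $L\le c_1A^2$, choose $n=\lceil2L/\ln(A^2/L)\rceil$. Then $n\le2L$, so

$$(Cn/A^2)^n\le(L/A^2)^{n/2}\le\epsilon .$$

Since $n=O(n_\epsilon)$, Result 2 gives the upper bound in part (a).

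If $L>c_1A^2$, then $n_\epsilon\ge cA^2$. The exact pulse with $s=0$ has error $\epsilon_{\rm H}\le\epsilon$. By Eq. (10), its duration is at most $(2\Delta^2A^2+\pi/2)/\alpha$. This completes part (a).

For the upper bound in part (b), use the maximally flat response of Ref. [4]. Let $w(x)$ be the probability of at least $n$ successes in $2n-1$ trials, each succeeding with probability $\frac12[1+\sin(\pi x/2\alpha)]$. Put $F=we^{-i\pi/4}+(1-w)e^{i\pi/4}$. Then $|F|\le1$, and a union bound gives

$$|F-e^{\mp i\pi/4}|\le\sqrt2\,\big[\pi(x\mp\alpha)/2\alpha\big]^{2n}.$$

Generalized QSP realizes $F$ in the $\sigma_x$ basis with $4n-2$ gates, each of duration $\pi/8\alpha$. Averaging Eq. (B1) over the packet gives $1-F_{\rm H}\le(Cn/A^2)^n$. The same choice of $n$ as above then completes part (b).

Part (c) follows from Eqs. (9) and (D2). ∎
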